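\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\etap}{{\eta^\prime}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}

\title{A QCD inequality and parameter-free relations\\
for the mixing parameters of the $\eta$-$\eta^\prime$ system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay constants of the $\eta$ and $\eta^\prime$ are related to those of the pion and of the
connected $s\bar s$ meson $\eta_s$.
Positivity of the QCD measure and the index theorem give
$3f_8^2\geq f_\pi^2+2f_{\eta_s}^2$, up to a continuum term that vanishes through
next-to-next-to-leading order in Large $N_c$ $\chi$PT.
At that order we obtain $f_8=(173\pm3)$ MeV with no unknown coupling, and a formula for $\theta_8$
with only one.
We also show that the two angles of the quark-flavour basis are exactly equal for a unique
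normalization of the singlet current.
Their common value is scale independent. At next-to-leading order, with OZI violation included, it
is fixed by four meson masses to be $41.6^\circ$, while radiative decays give $(40.8\pm0.6)^\circ$.
\end{abstract}

\section{Introduction}
\label{intro}
The couplings of the $\eta$ and $\eta^\prime$ to the axial-vector currents are described by two
constants $f_8,f_0$ and two angles $\theta_8,\theta_0$ \cite{Leutwyler,KL}, or by their analogues
$f_q,f_s,\phi_q,\phi_s$ in the quark-flavour basis \cite{FKS}.
Escribano and Fr\`ere fitted these parameters to radiative decays \cite{EF}.
They found $\theta_8\neq\theta_0$ but $\phi_q\simeq\phi_s$, and regarded the latter equality as
empirical.
Their best fit gave $f_8=(1.51\pm0.05)f_\pi$, well above the value expected in Large $N_c$ Chiral
Perturbation Theory ($\chi$PT). They left open whether this was a problem of that theory.

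Later determinations have used transition form factors \cite{TFF}, larger sets of decays
\cite{ER,KM} and lattice QCD.
The RQCD collaboration computed the axial matrix elements directly and found
$f_8=(163\pm4)$ MeV \cite{RQCD}.
The ETM collaboration obtained a quark-flavour angle of $(39.3\pm2.0)^\circ$ from pseudoscalar
densities \cite{ETM18,ETM25}.
On the theoretical side, the one-loop prediction for $f_8$ by Kaiser and Leutwyler \cite{KL} omits
the couplings of order $N_cp^6$, which count as much as the loop.
The complete calculations at next-to-next-to-leading order (NNLO) \cite{Guo,BMS} contain more than
a dozen couplings, which have to be fitted or modelled.

Our purpose is to replace fitted parameters with relations derived from QCD.
The method is to compare the $\eta$ and $\eta^\prime$ with the pion and the $\eta_s$, rather than
with the pion and the kaon.
All quark-connected diagrams then cancel, to every order in the quark masses, and what is left in
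the octet channel has a definite sign.
This leads to an inequality for $f_8$, and to complete NNLO formulae for $f_8$ and $\theta_8$ with
no unknown coupling and one unknown coupling respectively.
We further show that $\phi_q=\phi_s$ can be imposed in QCD without any approximation.
To our knowledge these results are new.

Section \ref{notation} fixes the notation and the inputs.
The inequality is derived in Section \ref{inequality} and the NNLO formulae in Section \ref{nnlo}.
Section \ref{angles} deals with the quark-flavour angles, and Section \ref{VPgamma} tests the
outcome in radiative decays.
Earlier determinations are discussed in Section \ref{discussion}, and we conclude in
Section \ref{conclusions}.

\section{Notation}
\label{notation}
We work in QCD with vanishing vacuum angle and $m_u=m_d=m_q>0$, and neglect the $\eta^\prime$ width.
The currents are
\begin{equation}
\label{currents}
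\begin{array}{ll}
A_\mu^q=\frac{1}{\sqrt2}(\bar u\gamma_\mu\gamma_5u+\bar d\gamma_\mu\gamma_5d)\ ,\quad&
A_\mu^s=\bar s\gamma_\mu\gamma_5s\ ,\\[1ex]
A_\mu^8=\frac{1}{\sqrt3}(A_\mu^q-\sqrt2A_\mu^s)\ ,&
A_\mu^0=\frac{1}{\sqrt3}(\sqrt2A_\mu^q+A_\mu^s)\ .
\end{array}
\end{equation}
With $\langle0|A_\mu^a|P(p)\rangle=if_P^ap_\mu$, each current defines a vector
$\mathbf f^a=(f_\eta^a,f_\etap^a)$. The mixing parameters are the polar coordinates of these
vectors:
\begin{equation}
\label{polar}
\begin{array}{ll}
\mathbf f^8=f_8(\cos\theta_8,\sin\theta_8)\ ,\quad&
\mathbf f^0=f_0(-\sin\theta_0,\cos\theta_0)\ ,\\[1ex]
\mathbf f^q=f_q(\cos\phi_q,\sin\phi_q)\ ,&
\mathbf f^s=f_s(-\sin\phi_s,\cos\phi_s)\ .
\end{array}
\end{equation}
The octet divergence is free of the anomaly,
\begin{equation}
\label{divergence}
\partial^\mu A_\mu^8=\sum_{i=u,d,s}c_iH_i\ ,\qquad
H_i=2m_i\,\bar q_i\,i\gamma_5q_i\ ,\qquad c=\tfrac{1}{\sqrt6}(1,1,-2)\ .
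\end{equation}

The $\eta_s$ is the lowest pole of the quark-connected part of the correlator of $H_s$.
Equivalently, it is the $\bar ss^\prime$ meson of the partially quenched theory with a valence
quark $s^\prime$ degenerate with $s$ \cite{BG}.
It is not a physical particle, but its properties are accurately known from the lattice.
We use
\begin{equation}
\label{inputs}
f_{\eta_s}=(181.14\pm0.55)\ \mbox{MeV}\ \ \mbox{\cite{HPQCD}}\ ,\qquad
m_{\eta_s}=(689.89\pm0.49)\ \mbox{MeV}\ \ \mbox{\cite{BMW}}\ ,
\end{equation}
together with $f_\pi=130.4$ MeV as in Ref.~\cite{HPQCD}, and $m_\pi=135.0$ MeV,
$m_\eta=547.86$ MeV, $m_\etap=957.78$ MeV \cite{PDG}.
It is convenient to define
\begin{equation}
\label{fbar}
\bar f^{\,2}\equiv\tfrac13\left(f_\pi^2+2f_{\eta_s}^2\right)=27.54\times10^{-3}\ \mbox{GeV}^2\ ,
\qquad\bar f=(166.0\pm0.4)\ \mbox{MeV}\ .
\end{equation}

Large $N_c$ $\chi$PT counts $p^2\sim m_i\sim1/N_c\sim\delta$ \cite{Leutwyler,KL}.
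Its leading Lagrangian is
\begin{equation}
\label{L0}
\mathcal L^{(0)}=\frac{F^2}{4}\langle D_\mu UD^\mu U^\dagger+\chi U^\dagger+U\chi^\dagger\rangle
-\frac{\tau}{2}\psi^2\ ,
\end{equation}
where $\langle\cdots\rangle$ is the flavour trace, $U=e^{i\sqrt2\Phi/F}$ and $\det U=e^{i\psi}$.
The axial source enters through $D_\mu U=\partial_\mu U-i\{a_\mu,U\}$, and the pseudoscalar source
$p$ through $\chi=2B[\diag(m_i)+ip]$.
The anomaly contributes $M_0^2=6\tau/F^2=O(\delta)$ to the squared singlet mass.
An extra flavour trace costs one power of $\delta$, and a loop costs two.
Next-to-leading order (NLO) and NNLO mean relative orders $\delta$ and $\delta^2$.

\section{An inequality for the octet decay constant}
\label{inequality}
Let $\mathcal D$ be the massless Euclidean Dirac operator in a given gluon field, and
$S_i=(\mathcal D+m_i)^{-1}$ the quark propagator.
The closed quark loop with one insertion of $H_i$ is, up to a phase,
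\begin{equation}
\label{loop}
T_i(x)=2m_i\tr\left[\gamma_5S_i(x,x)\right]
      =2m_i^2\tr\left[\gamma_5(m_i^2-\mathcal D^2)^{-1}(x,x)\right]\ .
\end{equation}
The second form follows from $\{\gamma_5,\mathcal D\}=0$.
The function $T_i(x)$ is real, because $\gamma_5S_i$ is Hermitian.
Only the zero modes contribute to its integral, so that
\begin{equation}
\label{index}
\int d^4x\,T_i(x)=2(n_+-n_-)\ ,
\end{equation}
where $n_\pm$ counts the zero modes of each chirality.
The right-hand side is independent of the flavour.
These properties hold exactly on a finite lattice with Ginsparg--Wilson quarks \cite{HLN}, which
we take as the regularization.

Wick's theorem gives
\begin{equation}
\label{wick}
\langle0|H_i(x)H_j(0)|0\rangle=
\delta_{ij}\,4m_i^2\,\overline{\tr\left[S_i(x,0)S_i(x,0)^\dagger\right]}
-\overline{T_i(x)T_j(0)}\ ,
\end{equation}
where the bar is the average over gluon fields, quark determinants included.
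We denote the Fourier transform of the first term by $\Pi_\pi(Q^2)$ for $i=u,d$ and by
$\Pi_{\eta_s}(Q^2)$ for $i=s$.
The correlator of $\partial^\mu A_\mu^8$ is denoted by $\Pi_8(Q^2)$.
Contracting Eq.~(\ref{wick}) with $c_ic_j$ and using translation invariance in a four-volume $V$,
one finds
\begin{equation}
\label{Delta}
\Delta(Q^2)\equiv\frac{\Pi_\pi+2\Pi_{\eta_s}}{3}-\Pi_8
=\frac{2}{3V}\,\overline{\left|\int d^4x\,e^{iQx}\,[T_s(x)-T_u(x)]\right|^2}\ .
\end{equation}
The measure is positive for positive quark masses.
Together with Eq.~(\ref{index}) this implies
\begin{equation}
\label{positivity}
\Delta(Q^2)\geq0\ ,\qquad\Delta(0)=0\ .
\end{equation}
Both properties survive the continuum and infinite volume limits, where $\Delta$ is analytic at
$Q^2=0$ because all states are massive.

We next need the behaviour at large $Q^2$.
By Eq.~(\ref{loop}), each loop is of second order in its quark mass in perturbation theory.
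Since $\Delta$ has dimension four, its perturbative part is a fourth power of the quark masses
times logarithms, and the condensate terms decrease with $Q^2$.
For the same reason there is no contact term proportional to $Q^2$.
One subtraction is therefore enough, and it is supplied by $\Delta(0)=0$:
\begin{equation}
\label{dispersion}
\Delta(Q^2)=Q^2\int ds\,\frac{\rho(s)}{s(s+Q^2)}\ ,\qquad
\rho=\rho_8-\frac{\rho_\pi+2\rho_{\eta_s}}{3}\ .
\end{equation}
Here we make the standard assumption that the partially quenched correlator $\Pi_{\eta_s}$ has a
dispersive representation, with a simple pole followed by a cut \cite{BG}.
We do not need $\rho_{\eta_s}$ to be positive.

A meson of mass $m$ and decay constant $f$ contributes $f^2m^4\delta(s-m^2)$ to its spectral
function. Separating the four ground states, we obtain for every $Q^2\geq0$
\begin{equation}
\label{family}
\sum_{P=\eta,\etap}\frac{(f_P^8)^2m_P^2}{m_P^2+Q^2}+C(Q^2)\ \geq\
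\frac13\,\frac{f_\pi^2m_\pi^2}{m_\pi^2+Q^2}
+\frac23\,\frac{f_{\eta_s}^2m_{\eta_s}^2}{m_{\eta_s}^2+Q^2}\ ,
\end{equation}
where $C(Q^2)$ is the continuum part of the integral in Eq.~(\ref{dispersion}).
At $Q^2=0$ the masses and the mixing angle drop out:
\begin{equation}
\label{bound}
f_8^2+C(0)-\bar f^{\,2}=\Delta^\prime(0)\ \geq\ 0\ .
\end{equation}

This is our first result.
It involves no expansion in the quark masses or in $1/N_c$, and no assumption about the gluonic
content of the $\eta$ and $\eta^\prime$.
The term $C(0)$ is a convergent integral over the OZI-violating part of the continuum.
We show in the next Section that it vanishes through NNLO. Up to terms of relative order
$\delta^3$, therefore,
\begin{equation}
\label{boundnum}
f_8\ \geq\ (166.0\pm0.4)\ \mbox{MeV}=1.273f_\pi\ .
\end{equation}
Positivity of the measure is the basis of the classic QCD mass inequalities \cite{ineq}, and has
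been used to constrain chiral couplings through connected correlators \cite{CLT}.
Here it is applied to a disconnected correlator, whose zero at $Q=0$ turns it into a statement
about decay constants.

\section{The parameters $f_8$ and $\theta_8$ at NNLO}
\label{nnlo}
We first determine the part of $\Delta$ that is not due to the poles.
Parity forbids a vertex between a pseudoscalar source, or a meson, and two mesons.
All one-loop graphs are therefore tadpoles. Through NNLO, $\Delta$ is the sum of the four pole
terms and a polynomial in $Q^2$.

The polynomial is what survives at large $Q^2$ in each order of the expansion.
Apart from the factor $m_im_jB^2F^2$ supplied by the two sources, the leading graph falls as
$1/Q^2$.
Each further order brings one factor of $Q^2$, of a quark mass $m$, of $M_0^2$ or of $1/N_c$.
A tadpole counts as a squared meson mass times $1/N_c$.
A term survives only if at least one of these factors is $Q^2$. The possible factors are then
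\begin{equation}
\label{survivors}
Q^2\quad\mbox{at NLO}\ ,\qquad
Q^4\ ,\quad Q^2m\ ,\quad Q^2M_0^2\ ,\quad Q^2/N_c\quad\mbox{at NNLO}\ .
\end{equation}
The first three are of leading order in $1/N_c$ and do not involve the anomaly.
They come from a single quark loop and cancel in $\Delta$.
The last two do not depend on the quark masses, so their disconnected part is one constant times
$m_im_j$.

In the Lagrangian of Refs.~\cite{KL,BMS} this constant comes from
$L_7\langle\chi U^\dagger-U\chi^\dagger\rangle^2$, which equals $-16B^2L_7\langle p\rangle^2$ at
$U=1$.
It adds $-128B^2L_7(\sum_ic_im_i)^2=-\frac{256}{3}B^2L_7(m_s-m_q)^2$ to $\Pi_8$.
To this accuracy $2B(m_s-m_q)=m_{\eta_s}^2-m_\pi^2$, and hence
\begin{equation}
\label{DeltaNNLO}
\Delta(Q^2)=\frac13\,\frac{f_\pi^2m_\pi^4}{m_\pi^2+Q^2}
+\frac23\,\frac{f_{\eta_s}^2m_{\eta_s}^4}{m_{\eta_s}^2+Q^2}
-\sum_{P=\eta,\etap}\frac{(f_P^8)^2m_P^4}{m_P^2+Q^2}
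+\frac{64}{3}L_7\,(m_{\eta_s}^2-m_\pi^2)^2\ .
\end{equation}
Note that $L_7$ is the coupling of the $U(3)$ theory. It does not contain the $\eta^\prime$ pole,
it is independent of the chiral scale, and it is suppressed by $1/N_c$ relative to $L_8$ \cite{KL}.

Eq.~(\ref{DeltaNNLO}) has two consequences.
Since the last term is a constant, $C(Q^2)=0$ through NNLO, as announced.
Moreover, the condition $\Delta(0)=0$ becomes
\begin{equation}
\label{sumrule}
f_8^2\left(m_\eta^2\cos^2\theta_8+m_\etap^2\sin^2\theta_8\right)
=\frac{f_\pi^2m_\pi^2+2f_{\eta_s}^2m_{\eta_s}^2}{3}
+\frac{64}{3}L_7\,(m_{\eta_s}^2-m_\pi^2)^2\ .
\end{equation}
At leading order this is the octet Gell-Mann--Oakes--Renner relation, which is usually written in
terms of quark condensates (see e.g.~Ref.~\cite{Shore}).
In the form (\ref{sumrule}) it holds through NNLO and has no chiral logarithms.

It remains to compute $\Delta^\prime(0)=f_8^2-\bar f^{\,2}$.
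Take a constant source $a_\mu=\varepsilon_\mu\diag(c_i)$, with $\sum c_i=0$ and $\sum c_i^2=1$, and
write the term of second order in the effective action per unit volume as
$\frac12\kappa\,\varepsilon^2$.
By the axial Ward identity, the correlator of the divergence is the correlator of the current
contracted with two momenta, plus a constant. Thus $\kappa=-\Pi^\prime(0)$ in each channel, and
\begin{equation}
\label{kappa}
\Delta^\prime(0)=\kappa_8-\tfrac13\left(\kappa_\pi+2\kappa_{\eta_s}\right)\ .
\end{equation}

A constant $a_\mu$ cannot create a single pseudoscalar meson, so the tree graphs are obtained by
setting $U=1$ in the Lagrangian.
Terms with both sources in the same trace cancel in Eq.~(\ref{kappa}), whatever their order.
These include the terms with $L_4$, $L_5$ and all the couplings of order $N_cp^6$.
Terms containing $\langle a_\mu\rangle$ vanish.
The first term left is $\langle a_\mu\chi\rangle\langle a^\mu\chi\rangle$, which is of relative
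order $\delta^3$.

Only the loop from $\mathcal L^{(0)}$ can therefore contribute at NNLO.
Its vertices linear in $a_\mu$ have an odd number of meson legs and give no one-loop graph for a
constant source. The terms quadratic in $a_\mu$ are
\begin{equation}
\label{seagull}
\frac{F^2}{2}\langle a_\mu a^\mu+a_\mu Ua^\mu U^\dagger\rangle
=\frac{\varepsilon^2}{2}\Big[2F^2-\sum_{i\neq j}(c_i-c_j)^2|\Phi_{ij}|^2+\cdots\Big]\ .
\end{equation}
The diagonal fields are absent, so the $\eta$ and $\eta^\prime$ do not run in the loop.
Closing the loop replaces $|\Phi_{ij}|^2$ by
\begin{equation}
I_{ij}=\frac{M_{ij}^2}{16\pi^2}\ln\frac{M_{ij}^2}{\mu^2}\ ,\qquad M_{ij}^2=B(m_i+m_j)\ ,
\end{equation}
plus a divergence proportional to $M_{ij}^2$.
For the pion we take $c=(1,-1,0)/\sqrt2$.
For the $\eta_s$ we take $n$ strange flavours, assign $c_i=\pm1/\sqrt2$ to two of them, and set
$n=1$ at the end \cite{DS}. The loop contributions are
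\begin{equation}
\label{loops}
\kappa_8^{\rm loop}=-6I_{qs}\ ,\qquad
\kappa_\pi^{\rm loop}=-4I_{qq}-2I_{qs}\ ,\qquad
\kappa_{\eta_s}^{\rm loop}=-4I_{qs}-2nI_{ss}\ .
\end{equation}
The first two agree with Ref.~\cite{KL}.
Inserting them in Eq.~(\ref{kappa}) gives $\frac43(I_{qq}-2I_{qs}+I_{ss})$.
The divergence and the scale $\mu$ cancel because $M_{qq}^2+M_{ss}^2=2M_{qs}^2$, and we arrive at
\begin{equation}
\label{f8NNLO}
f_8^2=\frac{f_\pi^2+2f_{\eta_s}^2}{3}+\frac{1}{12\pi^2}\left[
m_\pi^2\ln\frac{2m_\pi^2}{m_\pi^2+m_{\eta_s}^2}
+m_{\eta_s}^2\ln\frac{2m_{\eta_s}^2}{m_\pi^2+m_{\eta_s}^2}\right]\ .
\end{equation}
This formula is complete at NNLO and contains no low-energy coupling, not even $F$.
The bracket is positive by the convexity of $x\ln x$, as Eq.~(\ref{bound}) requires.

The bracket equals $0.2645$ GeV$^2$, so the second term is $2.23\times10^{-3}$ GeV$^2$ and
\begin{equation}
\label{f8num}
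f_8=(172.6\pm0.4\pm3.2)\ \mbox{MeV}=(1.323\pm0.025)f_\pi\ .
\end{equation}
The first error comes from the inputs.
The second is an estimate of the next order, taken as a relative error $\delta^3$ on $f_8^2$ with
$\delta=1/3$. It amounts to half of the loop term.
The right-hand side of Eq.~(\ref{sumrule}) is $(0.01051+4.47L_7)$ GeV$^4$. With the same estimate
for its truncation error,
\begin{equation}
\label{theta8num}
\sin^2\theta_8=0.09\pm0.03+0.24\times(10^3L_7)\ .
\end{equation}

\section{The $\phi_{q,s}$ mixing angles}
\label{angles}
The singlet current is renormalized multiplicatively, $A_\mu^0\to ZA_\mu^0$, so its normalization
depends on the scale and on the scheme \cite{KL}.
A change of $Z$ rescales $f_0$ and leaves $f_8$, $\theta_8$ and $\theta_0$ unchanged.
All four quark-flavour parameters vary with it, as stressed in Ref.~\cite{RQCD}.
We now use this freedom to remove one angle.

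Let $\vartheta=\theta_0-\theta_8$, with $|\vartheta|<90^\circ$.
The scalar product and the determinant of $\mathbf f^q$ and $\mathbf f^s$ follow from
Eqs.~(\ref{currents}) and (\ref{polar}):
\begin{equation}
\begin{array}{l}
f_qf_s\sin(\phi_q-\phi_s)=\frac13\left[\sqrt2(f_0^2-f_8^2)+f_8f_0\sin\vartheta\right]\ ,\\[1ex]
f_qf_s\cos(\phi_q-\phi_s)=f_8f_0\cos\vartheta\ .
\end{array}
\end{equation}
In terms of $x=f_0/f_8$,
\begin{equation}
\label{splitting}
\tan(\phi_q-\phi_s)=\frac{\sqrt2\,(x-1/x)+\sin\vartheta}{3\cos\vartheta}\ .
\end{equation}
The right-hand side increases from $-\infty$ to $+\infty$ as $x$ runs over the positive axis.
Hence, for given quark masses, there is exactly one normalization of the singlet current for which
$\phi_q=\phi_s\equiv\phi$. It is given by
\begin{equation}
\label{xstar}
x=\frac{\sqrt{8+\sin^2\vartheta}-\sin\vartheta}{2\sqrt2}\ .
\end{equation}
In this normalization $\mathbf f^q$ and $\mathbf f^s$ are orthogonal, and Eq.~(\ref{currents})
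gives the relations of Ref.~\cite{FKS},
\begin{equation}
\label{FKSrel}
f_8^2=\frac{f_q^2+2f_s^2}{3}\ ,\qquad
\tan(\phi-\theta_8)=\frac{\sqrt2f_s}{f_q}\ ,\qquad
\tan(\phi-\theta_0)=\frac{\sqrt2f_q}{f_s}\ ,
\end{equation}
now as exact statements.
The product of the two tangents is 2, which is equivalent to
$3\cos(2\phi-\theta_8-\theta_0)=-\cos\vartheta$.
Both $\phi-\theta_8$ and $\phi-\theta_0$ are acute, so
\begin{equation}
\label{phiexact}
\phi=\frac{\theta_8+\theta_0}{2}+\frac12\arccos\left[-\frac13\cos(\theta_0-\theta_8)\right]\ .
\end{equation}
This angle is independent of the scale and of the scheme.
The one-angle form of the decay constants is thus a renormalization condition, and does not
restrict $f_8$, $\theta_8$ or $\theta_0$.
Conversely, a determination of $\phi_q-\phi_s$ only tells us how the singlet current was
normalized. By Eq.~(\ref{splitting}), a change of 1\% in $f_0$ shifts it by about $0.6^\circ$.

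At NLO the same normalization allows the mixing problem to be solved in closed form.
We show in the Appendix that, for arbitrary values of the OZI-violating couplings $\Lambda_1$ and
$\Lambda_2$ of order $\delta$,
\begin{equation}
\label{crossratio}
f_q=f_\pi\ ,\qquad f_s=f_{\eta_s}\ ,\qquad
\tan^2\phi=\frac{(m_\eta^2-m_\pi^2)(m_\etap^2-m_{\eta_s}^2)}
                {(m_\etap^2-m_\pi^2)(m_{\eta_s}^2-m_\eta^2)}\ ,
\end{equation}
up to relative corrections of order $\delta^2$.
With $2m_K^2-m_\pi^2$ in place of $m_{\eta_s}^2$, the last expression is the mass formula that
Jones and Scadron obtained in a quark model \cite{JS}.
Closely related solutions of the chiral Lagrangian are found in Refs.~\cite{Leutwyler,MV}.
What we add is that the formula is complete at NLO and refers to the invariant angle
(\ref{phiexact}).
The inputs of Section \ref{notation} give $\tan^2\phi=0.7873$, and with Eq.~(\ref{FKSrel})
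\begin{equation}
\label{anglesNLO}
\phi=41.6^\circ\ ,\qquad\theta_8=-21.4^\circ\ ,\qquad\theta_0=-3.9^\circ\ .
\end{equation}
The errors due to the inputs are about $0.1^\circ$.
The truncation error is much larger, since a relative correction $\delta^2\simeq0.1$ to $\tan\phi$
corresponds to $3^\circ$.

\section{The angle $\phi$ from the $V$-$P$ electromagnetic couplings}
\label{VPgamma}
The angle $\phi$ can be measured without knowing any decay constant.
Let $X_P^q$ and $X_P^s$ be the couplings of $P$ to the non-strange and strange members of a flavour
nonet of sources.
As shown in the Appendix, the corrections of first order in the quark masses and in $1/N_c$ cancel
in the double ratio
\begin{equation}
\label{double}
-\frac{X_\etap^q\,X_\eta^s}{X_\eta^q\,X_\etap^s}=\tan^2\phi+O(\delta^2)\ .
\end{equation}
Such ratios are commonly used under the assumption of a single mixing angle \cite{ETM18,LHCb}.
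Eq.~(\ref{double}) identifies what they measure when the OZI rule is violated.

To the same order, the $VP\gamma$ vertex for flavour-diagonal mesons consists of
$\langle\mathcal QVP\rangle$, with or without a mass insertion, and of the OZI-violating terms
$\langle\mathcal QV\rangle\langle P\rangle$ and $\langle\mathcal QP\rangle\langle V\rangle$.
Here $\mathcal Q$ is the traceless quark charge matrix.
The last term shifts the flavour components of $V$, and so can be combined with $\phi$-$\omega$
mixing into an effective non-strange component $r=O(\delta)$ of the $\phi$ meson.
Absorbing normalizations into $X_P^q$ and $X_P^s$, one has for $P=\eta,\eta^\prime$
\begin{equation}
g_{\rho P\gamma}=X_P^q\ ,\qquad
g_{\phi P\gamma}=\frac r3X_P^q-\frac23X_P^s\ ,\qquad
r=\frac{g_{\phi\pi\gamma}}{g_{\omega\pi\gamma}}+O(\delta^2)\ .
\end{equation}
With the usual sign of $\phi$-$\omega$ mixing, $r>0$ \cite{EF,ER}, this gives
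\begin{equation}
\label{phiVP}
\tan^2\phi=\left|\frac{g_{\rho\etap\gamma}}{g_{\rho\eta\gamma}}\right|\,
\frac{|g_{\phi\eta\gamma}|-\frac r3|g_{\rho\eta\gamma}|}
     {|g_{\phi\etap\gamma}|+\frac r3|g_{\rho\etap\gamma}|}\ .
\end{equation}
Vector meson dominance has not been used.

\begin{table}[t]
\centering
\begin{tabular}{lcc|lcc}
\hline\hline
Decay & $\Gamma$ (keV) & $|g|$ (GeV$^{-1}$) & Decay & $\Gamma$ (keV) & $|g|$ (GeV$^{-1}$)\\
\hline
$\rho\to\eta\gamma$ & $44(3)$ & $0.476(16)$ &
$\eta^\prime\to\rho\gamma$ & $55(2)$ & $0.392(7)$\\
$\phi\to\eta\gamma$ & $55.5(1.0)$ & $0.2096(19)$ &
$\phi\to\eta^\prime\gamma$ & $0.26(1)$ & $0.214(4)$\\
$\phi\to\pi^0\gamma$ & $5.7(2)$ & $0.0414(7)$ &
$\omega\to\pi^0\gamma$ & $723(24)$ & $0.706(12)$\\
\hline\hline
\end{tabular}
\caption{Measured widths, as compiled in Ref.~\cite{ER}, and the couplings defined by
$\Gamma(V\to P\gamma)=g^2k^3/12\pi$ and $\Gamma(P\to V\gamma)=g^2k^3/4\pi$, where $k$ is the photon
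momentum.}
\label{table1}
\end{table}

The data of Table \ref{table1} give $r=0.059$ and $\tan^2\phi=0.743\pm0.033$, that is
\begin{equation}
\label{phiexp}
\phi=(40.8\pm0.6)^\circ\ .
\end{equation}
The error is experimental, with the widths taken as uncorrelated.
The double ratio gives $(41.6^{+1.0}_{-1.2})^\circ$ in $B^0_{(s)}\to J/\psi\,\eta^{(\prime)}$
decays \cite{LHCb}, and $(39.3\pm2.0)^\circ$ for the pseudoscalar densities on the lattice
\cite{ETM25}.
All three values agree with the prediction (\ref{anglesNLO}) within its expected accuracy.

\section{Discussion of earlier determinations}
\label{discussion}
Table \ref{table2} compares our results with three determinations in the two mixing angle scheme.

\begin{table}[t]
\centering
{\small
\begin{tabular}{lcccccc}
\hline\hline
 & $f_8$ (MeV) & $\theta_8$ ($^\circ$) & $\theta_0$ ($^\circ$) & $\phi$ ($^\circ$) &
$f_8^2-\bar f^{\,2}$ & $10^3L_7$\\
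\hline
Radiative decays \cite{EF} & $197(7)$ & $-23.8(1.4)$ & $-2.4(1.9)$ & $40.9$ & $11.4(2.6)$ & $1.14(25)$\\
Form factors \cite{TFF} & $166(3)$ & $-21.2(1.9)$ & $-6.9(2.4)$ & $40.4$ & $-0.1(0.9)$ & $-0.02(11)$\\
Lattice \cite{RQCD} & $163(4)$ & $-25.8(2.3)$ & $-8.1(1.8)$ & $37.3$ & $-1.1(1.3)$ & $0.12(17)$\\
\hline
This work, NLO & $166$ & $-21.4$ & $-3.9$ & $41.6$ & $0$ & \\
This work, NNLO & $173(3)$ & Eq.~(\ref{theta8num}) & & & $2.2(1.1)$ & \\
\hline\hline
\end{tabular}}
\caption{Scale-independent mixing parameters. In the first three rows, $\phi$ and $L_7$ are
obtained from the published values through Eqs.~(\ref{phiexact}) and (\ref{sumrule}), neglecting
correlations. The difference $f_8^2-\bar f^{\,2}$ is in units of $10^{-3}$ GeV$^2$.}
\label{table2}
\end{table}

We begin with the large $f_8$ of Ref.~\cite{EF}.
No choice of the NNLO couplings can produce it, since none appears in Eq.~(\ref{f8NNLO}).
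Through Eq.~(\ref{sumrule}) it would also require the OZI-suppressed $L_7$ to be as large as the
OZI-allowed $L_8\simeq10^{-3}$ \cite{GL}.
The large value is driven by the radiative decays of the $\phi$ meson \cite{EF,Kroll}.
In the method of Ref.~\cite{EF} these decays measure $f_s$ divided by the fraction of the anomaly
that the $\phi$ pole saturates, and this fraction is set to one.
A fraction of $0.83$ turns $f_{\eta_s}$ into the fitted $f_s=1.66f_\pi$, and is an $SU(3)$-breaking
effect of ordinary size.
Such a factor cancels in Eq.~(\ref{double}), which explains why the angle $\phi$ of that fit agrees
with Eqs.~(\ref{anglesNLO}) and (\ref{phiexp}).
The radiative decays therefore need not be in conflict with Large $N_c$ $\chi$PT.

Our value of $f_8$ is close to the $1.34f_\pi$ of Ref.~\cite{KL}, which was obtained from
$f_K/f_\pi=1.22$ and the loop graphs.
The terms of order $N_cp^6$ left out there do not cancel when the kaon is used as input.
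They contribute to $\bar f^{\,2}-(4f_K^2-f_\pi^2)/3$, which is $0.9\times10^{-3}$ GeV$^2$ for
$f_K=155.7$ MeV, or 40\% of the loop term in Eq.~(\ref{f8NNLO}).
Our formula includes them through $f_{\eta_s}$.

The results of Refs.~\cite{TFF,RQCD} are compatible with the bound (\ref{boundnum}) and give a
small $L_7$.
Both lie almost two standard deviations below Eq.~(\ref{f8num}).
If this difference persists, higher orders must cancel a large part of the loop term.
Eq.~(\ref{bound}) limits such a cancellation, because $\Delta^\prime(0)$ cannot become negative.
A value of $f_8$ below $\bar f$ would have to come from OZI violation among the heavier
pseudoscalar states.
The question can be studied on the lattice without isolating the $\eta$ or the $\eta^\prime$,
since $\Delta^\prime(0)$ is a second moment of the correlator of $T_s-T_u$.

By Eq.~(\ref{FKSrel}), the bound also applies to every analysis with a single quark-flavour angle,
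where it reads $f_q^2+2f_s^2\geq f_\pi^2+2f_{\eta_s}^2$.
For example, the set $f_q=(141.9\pm2.6)$ MeV, $f_s=(125.0\pm5.2)$ MeV, $\phi=(33.5\pm0.9)^\circ$
is still used as an alternative input for quarkonium decays \cite{WFH}.
It corresponds to $f_8=(131\pm4)$ MeV and would need $C(0)\gtrsim10^{-2}$ GeV$^2$, about ten times
the expected size of a term of order $\delta^3$. It is thus strongly disfavoured.

We have not reduced the total uncertainties of $\theta_8$ and $\theta_0$ below those of the lattice
calculation.
At NNLO, $\theta_8$ needs an independent value of $L_7$: the central value of
Eq.~(\ref{theta8num}) is $-17^\circ$ for $L_7=0$ and returns to the NLO result for
$L_7\simeq0.2\times10^{-3}$.
The angle $\theta_0$ involves further singlet couplings at that order \cite{KL,BMS}, on which our
method gives no information.

\section{Conclusions}
\label{conclusions}
We have compared the $\eta$-$\eta^\prime$ system with the pion and the $\eta_s$.
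In the octet channel the difference between their correlators is a mean square that vanishes at
zero momentum, which gives the QCD inequality (\ref{bound}).
The same comparison removes all the low-energy couplings from $f_8$ at NNLO, with the result
$f_8=(173\pm3)$ MeV, and all but $L_7$ from $\theta_8$.
The error is dominated by an estimate of higher orders.

In the quark-flavour basis, the equality of the two angles can be made exact by a choice of the
singlet normalization.
The resulting angle is the observable (\ref{phiexact}).
It is predicted to be $41.6^\circ$ at NLO, in agreement with radiative decays, $B$ decays and the
lattice result for the pseudoscalar densities.
A lattice calculation of $\Delta(Q^2)$ at small momenta would test the prediction for $f_8$ and
determine $L_7$.

\appendix
\section{NLO expressions in the quark-flavour basis}
At NLO one adds to Eq.~(\ref{L0}) the single-trace terms with $L_5$ and $L_8$, and \cite{KL}
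\begin{equation}
\frac{F^2}{12}\Lambda_1D_\mu\psi D^\mu\psi
+\frac{F^2}{12}\Lambda_2\,i\psi\,\langle\chi^\dagger U-U^\dagger\chi\rangle\ .
\end{equation}
Write $U=\diag(e^{i\sqrt2\varphi_q},e^{i\sqrt2\varphi_q},e^{2i\varphi_s})$ and
$\varphi=(\varphi_q,\varphi_s)^T$.
Then $\psi=2\sqrt3\,e^T\varphi$, where $e=(\sqrt2,1)^T/\sqrt3$ is the singlet direction.
Let $E=ee^T$ and $M=\diag(2Bm_q,2Bm_s)$, and let $a_\mu$ now denote the doublet of sources of
$A_\mu^{q,s}$.
The quadratic Lagrangian is
$\frac12(\partial_\mu\varphi-a_\mu)^TK(\partial^\mu\varphi-a^\mu)-\frac12\varphi^TW\varphi$, with
\begin{equation}
\label{KW}
\begin{array}{l}
K=\diag(f_\pi^2,f_{\eta_s}^2)+2F^2\Lambda_1E\ ,\\[1ex]
W=\diag(f_\pi^2m_\pi^2,f_{\eta_s}^2m_{\eta_s}^2)+12\tau E+2F^2\Lambda_2\{E,M\}\ .
\end{array}
\end{equation}
The diagonal matrices collect the single-trace terms, which are the same as for a non-singlet meson
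made of two quarks of equal mass.

Let the physical fields be $(\eta,\eta^\prime)^T=\mathsf f\varphi$, so that
\begin{equation}
\label{diagonalization}
\mathsf f^T\mathsf f=K\ ,\qquad\mathsf f^T\diag(m_\eta^2,m_\etap^2)\,\mathsf f=W\ .
\end{equation}
The currents are $-K\partial_\mu\varphi=-\mathsf f^T\partial_\mu(\eta,\eta^\prime)^T$, and the
entries of $\mathsf f$ are therefore the decay constants $f_P^a$.
Rescaling the singlet current replaces $\mathsf f$ by $\mathsf fN$, with $N=1+(Z-1)E$.
For $Z=1-\Lambda_1/2$ one finds, up to relative order $\delta^2$,
\begin{equation}
\label{rescaled}
\begin{array}{l}
NKN=\diag(f_\pi^2,f_{\eta_s}^2)\ ,\qquad
NWN=\diag(f_\pi^2m_\pi^2,f_{\eta_s}^2m_{\eta_s}^2)+12Z^2\tau\,ww^T\ ,\\[1.5ex]
w=e+\dfrac{F^2(2\Lambda_2-\Lambda_1)}{12\tau}\,Me\ .
\end{array}
\end{equation}
The first equation shows that this is the normalization (\ref{xstar}), and that
\begin{equation}
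\label{fN}
\mathsf fN=R\,\diag(f_\pi,f_{\eta_s})\ ,\qquad
R=\left(\begin{array}{cc}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{array}\right)\ .
\end{equation}
The second then shows that $R^T\diag(m_\eta^2,m_\etap^2)R-\diag(m_\pi^2,m_{\eta_s}^2)$ has rank
one. Setting its determinant to zero gives
\begin{equation}
(m_\eta^2-m_\pi^2)(m_\etap^2-m_{\eta_s}^2)\cos^2\phi
+(m_\etap^2-m_\pi^2)(m_\eta^2-m_{\eta_s}^2)\sin^2\phi=0\ ,
\end{equation}
which completes the derivation of Eq.~(\ref{crossratio}).

Finally, consider a nonet of sources coupled linearly to $\varphi$.
To first order in the quark masses, the squared momentum and $1/N_c$, flavour symmetry restricts
the coupling matrix to a multiple of $1+\xi_1p^2+\xi_2M+\xi_3E$, with $\xi_3=O(1/N_c)$.
By Eq.~(\ref{fN}), $\varphi=N\diag(f_\pi,f_{\eta_s})^{-1}R^T(\eta,\eta^\prime)^T$.
Apart from $R$, each of these matrices is a multiple of the identity plus a symmetric correction of
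order $\delta$. Hence
\begin{equation}
X_P^a=x_P\left[R\,(1+Y)+O(\delta^2)\right]_{Pa}\ ,\qquad Y=Y^T=O(\delta)\ ,
\end{equation}
where the factor $x_P$ absorbs the dependence on $p^2=m_P^2$.
To first order in $Y$,
\begin{equation}
\frac{X_\etap^q}{X_\eta^q}=\tan(\phi+Y_{qs})\ ,\qquad
-\frac{X_\eta^s}{X_\etap^s}=\tan(\phi-Y_{qs})\ .
\end{equation}
The product is even in $Y_{qs}$, which proves Eq.~(\ref{double}).

\end{document}
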